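# Non-topological Chern–Simons condensates without non-degeneracy: a period criterion

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $T=\mathbb C/\Lambda$, where $\Lambda=\mathbb Z\omega_1+\mathbb Z\omega_2$ and $\operatorname{Im}(\omega_2/\omega_1)>0$. Prescribe integer vortex multiplicities $n(a)\ge0$ for $a\in T$, all but finitely many zero. Put $N=\sum n(a)$ and $\mathfrak D=\sum n(a)\delta_a$. Self-dual Chern–Simons–Higgs condensates correspond to solutions of
$$\Delta u+\varepsilon^{-2}e^u(1-e^u)=4\pi\mathfrak D\quad\text{on }T. \tag{1}$$
The Higgs field satisfies $|\phi|^2=e^u$, and the magnetic field is $F_{12}=\frac1{2\varepsilon^2}e^u(1-e^u)$.

Fix a nonempty set $S=\{\xi_1,\dots,\xi_m\}\subset T$, whose points may or may not be vortices. Put
$$n_l=n(\xi_l),\qquad k_l=n_l+1,\qquad d=\sum_l k_l.$$
Solutions with $\varepsilon\to0$ *concentrate on $S$* if
$$\max_T e^u\to0,\qquad \varepsilon^{-2}e^u(1-e^u)\rightharpoonup\sum_l M_l\delta_{\xi_l}\quad\text{with all }M_l>0.$$

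### Known results

Let $G$ be the mean-zero Green function of $-\Delta$ on $T$, and let $u_0=-4\pi\sum n(a)G(\cdot,a)$. If $N=2d$, there is a meromorphic function $\mathcal H$ on $\mathbb C$ with
$$|\mathcal H|^2=\exp\Big(u_0+8\pi\sum_l k_lG(\cdot,\xi_l)\Big). \tag{2}$$
Del Pino, Esposito, Figueroa and Musso [DEFM, Theorem 1.1] constructed solutions concentrating on $S$ under four hypotheses:

* (H1) $N=2d$.
* (H2) $\mathcal H$ has zero residues, so that $\mathcal H=f'$ with $f$ meromorphic.
* (H3) $\pi D_0:=\int_{\Omega\cap\{|f|\le R\}}|f'|^2-\pi dR^2<0$ for large $R$, where $\Omega$ is a period cell.
* (H4) A certain $2m\times2m$ matrix, built from high-order derivatives at $S$, is invertible.

When $S$ contains a vortex, they verified (H4) for just one configuration up to symmetry, with $m=1$ on the square torus.

When $S$ contains no vortex, Lin and Yan [LY1] proved existence from the same sign condition together with a non-degeneracy type hypothesis on a critical point of a multiple Green function. See also [EF]. Necessary conditions and local uniqueness in that case are studied in [LY2].

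Recently Lee and Zhang [LZ] classified the local structure of non-simple blow-up at vortices and constructed non-simple solutions. In the regime $\max e^u\to0$, their construction gives two cores at a vortex of multiplicity one, on a torus with a suitably chosen metric. For flat tori and concentration at vortices in the above sense, [DEFM] is the best existence result I know of.

### The new result

Consider the following condition.

> **(E)** There is an elliptic function $h$ with a pole of order $n_l+2$ and zero residue at each $\xi_l$, a zero of order $n(a)$ at each vortex $a\notin S$, and no other zeros or poles.

Such an $h$ is unique up to a constant factor. Define its periods and their signed area by
$$\chi_i=\int_z^{z+\omega_i}h=\alpha\omega_i+\beta\bar\omega_i,\qquad D=\operatorname{Im}(\bar\chi_1\chi_2)=|T|\,(|\alpha|^2-|\beta|^2).$$

**Theorem 1.** *Let the torus, the vortex configuration and $S$ be arbitrary.*

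1. *If* (E) *holds and $D<0$, then for every sufficiently small $\varepsilon>0$ there is a solution $u_\varepsilon$ of* (1)*, such that as $\varepsilon\to0$*
$$|\phi_\varepsilon|\to0\ \text{uniformly},\qquad (F_{12})_\varepsilon\rightharpoonup4\pi\sum_l(n_l+1)\delta_{\xi_l}.$$
2. *Conversely, if some sequence of solutions concentrates on $S$, then $M_l=8\pi(n_l+1)$,* (E) *holds, and $D\le0$.*

The hypothesis of part 1 is equivalent to (H1)–(H3). To see this, note that (E) implies (H1) and (H2), with $\mathcal H$ a multiple of $h$. Under (H1) and (H2), Stokes' theorem gives
$$\pi D_0=\frac1{2i}\oint_{\partial\Omega}\bar f\,df.$$
The two lattice translations act on $f$ by commuting Euclidean motions. If one of these is not a translation, they have a common fixed point. After subtracting it from $f$, the form $\bar f\,df$ is periodic, so $D_0=0$. Otherwise $h=\mathcal H$ is elliptic and $\pi D_0=D$. For a single vortex and regular concentration points, this period formula is due to Lin and Wang [LW].

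Thus **part 1 removes (H4) entirely**, for any number of points and any multiplicities. **Part 2 shows that the remaining hypotheses are necessary, apart from the strictness of the inequality.** It assumes nothing about the blow-up profile, so it covers non-simple blow-up at vortices. The only case not decided here is (E) with $D=0$. Section 6 gives explicit applications.

The proof never linearizes at a bubble. It encodes a solution by an almost flat $SU(2)$ connection, using the classical zero-curvature form of Liouville's equation. Existence follows from degree theory in Coulomb gauge (cf. [U]), and necessity follows from holonomy.

**Notation.** We write $\partial=\partial_z$ and $\sigma=\operatorname{diag}(1,-1)$, and $\langle\cdot\rangle$ is the mean over $T$. Fix a cell $\Omega=z_*+[0,1]\omega_1+[0,1]\omega_2$ whose boundary avoids $S$ and the vortices. With $v=u-2\log\varepsilon$, equation (1) becomes
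$$\Delta v+e^v-\varepsilon^2e^{2v}=4\pi\mathfrak D.$$

## 2. Frames

Suppose $e^v=8|W|^2e^{-4\rho}$ on a planar domain, where $W\not\equiv0$ is holomorphic and $\rho$ is smooth and real. Define the $\mathfrak{su}(2)$-valued form
$$\mathcal A[v,W]=\begin{pmatrix}\rho_z\,dz-\rho_{\bar z}\,d\bar z&-\overline We^{-2\rho}\,d\bar z\\ We^{-2\rho}\,dz&-\rho_z\,dz+\rho_{\bar z}\,d\bar z\end{pmatrix}.$$
Its off-diagonal entries have modulus $e^{v/2}|dz|/\sqrt8$. Direct computation gives, away from the zeros of $W$,
$$d\mathcal A+\mathcal A\wedge\mathcal A=-\tfrac i4(\Delta v+e^v)\,\sigma\;d\mathrm{Area}. \tag{3}$$
For $q$ holomorphic and nowhere zero, it also gives
$$\mathcal A[v,q^2W]=\gamma^{-1}\mathcal A[v,W]\gamma+\gamma^{-1}d\gamma,\qquad\gamma=|q|^{-1}\operatorname{diag}(q,\bar q). \tag{4}$$
In particular, multiplying $W$ by a positive constant does not change $\mathcal A$.

**Lemma 2.** *Let $b$ be a smooth traceless $2\times2$ matrix function, and let $\Psi$ be a nowhere vanishing $\mathbb C^2$-valued solution of $\bar\partial\Psi=b\Psi$. Put*
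$$F_b=\partial b+\bar\partial b^*+[b^*,b],\qquad\Phi=\partial\Psi+b^*\Psi,\qquad W=\det(\Psi,\Phi).$$
*Suppose $F_b\Psi=\mu\Psi$ for a real function $\mu$. Then $W$ is holomorphic. If $W\not\equiv0$, then*
$$v=\log\frac{8|W|^2}{|\Psi|^4},\qquad U=\frac1{|\Psi|}\begin{pmatrix}\Psi_1&-\bar\Psi_2\\ \Psi_2&\bar\Psi_1\end{pmatrix}$$
*satisfy*
$$\Delta v+e^v+8\mu=4\pi\sum_a(\operatorname{ord}_aW)\delta_a,\qquad dU-U\mathcal A[v,W]=(b\,d\bar z-b^*dz)U.$$

*Proof.* Differentiation gives $\bar\partial\Phi=b\Phi+F_b\Psi=b\Phi+\mu\Psi$. Hence $\bar\partial W=(\operatorname{tr}b)W=0$. Also
$$\partial|\Psi|^2=\Psi^*\Phi,\qquad\bar\partial(\Psi^*\Phi)=|\Phi|^2+\mu|\Psi|^2.$$
Since $|\Phi|^2|\Psi|^2-|\Psi^*\Phi|^2=|W|^2$, we get $\partial\bar\partial\log|\Psi|^2=|W|^2/|\Psi|^4+\mu$. This is the equation for $v$.

Let $\nabla=d+b^*dz-b\,d\bar z$ and $\rho=\log|\Psi|$. Then $\nabla\Psi=\Phi\,dz$, so the first column of $U^*\nabla U$ is $(2\rho_z\,dz-d\rho,\ We^{-2\rho}dz)^t$. An element of $\mathfrak{su}(2)$ is determined by its first column, so $U^*\nabla U=\mathcal A[v,W]$. ∎

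## 3. A sign estimate for concentrating solutions

Both parts of Theorem 1 rest on the next proposition. We often suppress the sequence index $j$.

**Proposition 3.** *Let $v=v_j$ solve*
$$\Delta v+e^v-\varepsilon^2e^{2v}+c=4\pi\mathfrak D \tag{5}$$
*with constants $\varepsilon=\varepsilon_j$ and $c=c_j\to0$. Assume that $\varepsilon^2\max e^v\to0$ and $e^v\rightharpoonup\sum M_l\delta_{\xi_l}$, with all $M_l>0$.*

(a) *We have $e^v\to0$ locally uniformly off $S$, $M_l=8\pi k_l$, and $N=2d$.*

(b) *Let $W_0$ be a fixed entire function whose divisor is the lift of $\mathfrak D$, and let $\mathcal A=\mathcal A[v,W_0]$. Let $U=U_j:\Omega\to SU(2)$ be smooth, and put*
$$t=(U\sigma U^*)_{22}=2|U_{21}|^2-1.$$
*Assume that*
$$t(z_*)\to-1,\qquad\sup_\Gamma\int_\Gamma|dU-U\mathcal A|\to0, \tag{6}$$
*where $\Gamma$ runs over the segments in $\Omega$ and forms are restricted to $\Gamma$. Then*
$$\liminf_{j\to\infty}\frac{\langle e^{2v}t\rangle}{\langle e^{2v}\rangle}\ge\frac1N.$$

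We use three standard results.

* **Mean value inequality** [MS, §4.3]. If $g\ge0$ is $C^2$, $\Delta g\ge-g^2$ on $B_r$, and $\int_{B_r}g<\pi/8$, then $g(0)\le\frac8{\pi r^2}\int_{B_r}g$. Around any point $z_0$, this applies to $g=e^{v+|c||z-z_0|^2/4}$.
* **Brezis–Merle** [BM, Theorem 3]. Suppose $-\Delta w_j=K_je^{w_j}$ on a bounded domain, with $0\le K_j\le C$ and $\int e^{w_j}\le C$, and suppose $w_j\to+\infty$ at some point. Then a subsequence tends to $-\infty$ locally uniformly off a finite set, each point of which carries limiting mass at least $4\pi$.
* **Classification** [CL, PT]. Let $k\ge1$ be an integer. If $\Delta V+e^V=4\pi(k-1)\delta_0$ on $\mathbb C$ and $\int e^V<\infty$, then
$$e^V=\frac{8|w'|^2}{(1+|w|^2)^2},\qquad w(y)=\kappa y^k-a,\quad\kappa\ne0,\qquad\int e^V=8\pi k. \tag{7}$$

Steps 1–3 below are blow-up analysis of a familiar kind (cf. [BM, LZ]), included for completeness.

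*Proof.* We may pass to subsequences freely. "Mass" refers to the positive measure $\mathfrak m=(e^v-\varepsilon^2e^{2v})\,d\mathrm{Area}$, and "length" refers to $e^{v/2}|dz|$.

The mean value inequality gives $e^v\to0$ locally uniformly off $S$. Near $\xi_l$, Green's formula gives
$$\nabla v(z)=2n_l\frac{z-\xi_l}{|z-\xi_l|^2}-\frac1{2\pi}\int_\Omega\frac{z-y}{|z-y|^2}\,d\mathfrak m(y)+O(1). \tag{8}$$

**Step 1: necks.** Let $z_j\to\xi_l$ and $0<r_j\le R_j\to0$. Call $[r_j,R_j]$ a *neck about $z_j$* if, for every fixed $L$, the annuli $\{r_j/L\le|z-z_j|\le LR_j\}$ have mass tending to $0$ and eventually contain no vortex. Let $M=\lim\mathfrak m(B_{r_j}(z_j))$. Let $n'=n_l$ if $\xi_l\in B_{r_j}(z_j)$, and $n'=0$ otherwise.

Uniformly for $s=|z-z_j|\in[r_j,R_j]$,
$$s^2e^v\to0,\qquad\nabla v=\Big(2n'-\frac M{2\pi}\Big)\frac{z-z_j}{s^2}+o(1/s). \tag{9}$$
The first assertion is the mean value inequality. For the second, split the integral in (8) into three regions.

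* The disc $|y-z_j|<r_j/L$ gives the main term, with error $(O(1/L)+o(1))/s$.
* The region $|y-z_j|>LR_j$ gives $O(1/(Ls))$.
* The remaining annulus gives $o(1/s)$. Use its small mass where $|y-z|>s/2$, and the pointwise bound where $|y-z|\le s/2$.

The vortex term acts as a point mass in one of the first two regions. Letting $L\to\infty$ proves (9).

Now put the origin at $\xi_l$ if $n'>0$, and at $z_j$ otherwise. This moves the centre by $o(r_j)$. Multiply the equation for $v-2n'\log|z|$ by $z\cdot\nabla(v-2n'\log|z|)$ and integrate over $B_{r_j}$. By (8), (9) and $\varepsilon^2\max e^v\to0$, the limit of this Pohozaev identity is
$$\frac{M^2}{4\pi}=2(1+n')M.$$
If $M>0$, then $M=8\pi(n'+1)$, and (9) gives $s\,\partial_sv\le-3$ on the neck. A radial segment across the neck then has length at most $2r_j\max_{s=r_j}e^{v/2}=o(1)$. Thus
$$M>0\ \Longrightarrow\ M=8\pi(n'+1),\ \text{ and radial segments across the neck have length }o(1). \tag{10}$$
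It follows that if $[r_j,r_j]$ and $[R_j,R_j]$ are necks about $z_j$ with the same $M>0$, then $[r_j,R_j]$ is a neck.

Choose $R_j\to0$ so slowly that $e^v\to0$ uniformly on $\{\operatorname{dist}(\cdot,S)\ge R_j^2\}$. Any slower sequence also works. Then $[R_j,R_j]$ is a neck about $\xi_l$ with $M=M_l$, so $M_l=8\pi k_l$. Integrating (5) gives $N=2d$. This proves (a).

**Step 2: bubbles of maximal height.** Put $\lambda=(\max e^v)^{-1/2}\to0$. Suppose $\liminf\lambda^2e^{v(z_j)}>0$, so that $z_j\to\xi_l$ for some $l$. There are two cases.

* If $|z_j-\xi_l|/\lambda$ is bounded, replace $z_j$ by $\xi_l$ and put $k=k_l$.
* If $|z_j-\xi_l|/\lambda\to\infty$, put $k=1$.

Set $V_j(y)=v(z_j+\lambda y)+2\log\lambda\le0$. By (5) and (8), the function $V_j-2(k-1)\log|y|$ has locally bounded gradient and Laplacian. It is bounded above on $|y|=1$, and bounded below at the point corresponding to the original $z_j$. Hence it converges in $C^1_{\rm loc}$, and the limit $V$ of $V_j$ has the form (7). We call this a *bubble centred at $z_j$*.

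**Step 3: a short path leaves each bubble.** Fix a small $r_0>0$. We claim that for some unit vector $\mathbf e$,
$$\lim_{L\to\infty}\limsup_{j\to\infty}\int_{L\lambda}^{r_0}e^{v(z_j+s\mathbf e)/2}\,ds=0. \tag{11}$$
Take $R_j\gg|z_j-\xi_l|+\lambda$ as in Step 1, and let $L_j\to\infty$ sufficiently slowly. The range $s\ge R_j$ contributes $o(1)$. By (7), the range $L\lambda\le s\le L_j\lambda$ contributes $O(1/L)+o(1)$.

Both $[L_j\lambda,L_j\lambda]$ and $[R_j,R_j]$ are necks about $z_j$, with $M=8\pi k$ and $M=8\pi k_l$ respectively. If $k=k_l$, then $[L_j\lambda,R_j]$ is a neck, and (10) proves (11).

Otherwise $k=1<k_l$ and $\varrho=|z_j-\xi_l|\gg\lambda$. Put $\tilde v(y)=v(z_j+\varrho y)+2\log\varrho$. Then $\tilde v(0)\to+\infty$, and the rescaled vortex converges to a point $y_\infty$ of modulus one. Apply Brezis–Merle to $\tilde v+c\varrho^2|y|^2/4$ on an exhaustion of $\mathbb C\setminus\{y_\infty\}$. It gives $e^{\tilde v}\to0$ locally uniformly off a finite set $Y\supset\{0,y_\infty\}$.

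Consequently $[\varrho/L_j,\varrho/L_j]$ and $[L_j\varrho,L_j\varrho]$ are necks with $M>0$. By (10), their values of $M$ are $8\pi$ and $8\pi k_l$. So $[L_j\lambda,\varrho/L_j]$ and $[L_j\varrho,R_j]$ are necks, and each contributes $o(1)$.

Finally choose $\mathbf e$ so that $\{s\mathbf e:s>0\}$ misses $Y$. Since $L_j$ grows slowly, the range $\varrho/L_j\le s\le L_j\varrho$ also contributes $o(1)$. This proves (11).

**Step 4: the limit of $t$ on a bubble.** The diagonal part of $\mathcal A$ commutes with $\sigma$. Hence (6) gives, uniformly over segments in $\Omega$,
$$|t(z)-t(z')|\le C\int_{[z,z']}e^{v/2}|dz|+o(1).$$
Therefore $t\to-1$ locally uniformly off $S$. By (11),
$$\lim_{L\to\infty}\limsup_{j\to\infty}|t(z_j+L\lambda\mathbf e)+1|=0. \tag{12}$$

Suitable positive multiples of $W_0(z_j+\lambda y)/y^{k-1}$ converge locally uniformly to a nonzero constant. Multiply $w$ in (7) by a suitable unimodular constant. Then, by Step 2, the pullback of $\mathcal A$ under $y\mapsto z_j+\lambda y$ converges locally uniformly to $\mathcal A[V,w']$.

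Lemma 2 with $b=0$ and $\Psi=(1,w)^t$ gives a frame $U_w$ with $dU_w=U_w\mathcal A[V,w']$. Integrate $d\big(U(z_j+\lambda y)U_w(y)^{-1}\big)$ along segments and use (6). This shows that $U(z_j+\lambda y)\to gU_w(y)$ locally uniformly, for a constant $g\in SU(2)$. In particular,
$$U_{21}(z_j+\lambda y)\to\frac{g_{21}+g_{22}w}{\sqrt{1+|w|^2}}.$$
By (12), $g_{22}=0$. Hence, locally uniformly,
$$t(z_j+\lambda y)\to t_\infty:=\frac{1-|w|^2}{1+|w|^2}.$$

**Step 5: the estimate for one bubble.** For $s>0$, the substitution $\zeta=sw$ gives
$$J(s):=\int_{\mathbb C}\frac{64s^4|w'|^4}{(1+s^2|w|^2)^4}=Cs^{2/k}\int_{\mathbb C}\frac{|\zeta+sa|^{2-2/k}}{(1+|\zeta|^2)^4}\,d\mathrm{Area}(\zeta).$$
The last integral is a radial subharmonic function of $sa$, so it is nondecreasing in $s$. Thus $J'(1)\ge\frac2kJ(1)$. Since $J(1)=\int e^{2V}$ and $J'(1)=4\int e^{2V}t_\infty$,
$$\int e^{2V}t_\infty\ge\frac1{2k}\int e^{2V}\ge\frac1N\int e^{2V}. \tag{13}$$
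This is a uniform version of the sign computation in [DEFM, Appendix D].

**Step 6: summation.** Successively select bubbles whose centres $z_j^i$ are at mutual distances $\gg\lambda$. Each carries mass at least $8\pi$, so the selection stops. When it does,
$$\lim_{L\to\infty}\limsup_{j\to\infty}\ \sup\Big\{\lambda^2e^{v(z)}:z\notin\bigcup_iB_{L\lambda}(z_j^i)\Big\}=0.$$
Since $\int e^v$ is bounded, it follows that
$$\lambda^2\int_\Omega e^{2v}\to\sum_i\int e^{2V^i}>0,\qquad\lambda^2\int_\Omega e^{2v}t\to\sum_i\int e^{2V^i}t^i_\infty.$$
Now (13) proves (b). ∎

## 4. Existence

Assume (E) and $|\alpha|<|\beta|$, and write $h=f'$.

### 4.1 A Wronski map

Let $\mathcal L$ be the holomorphic line bundle of degree $d$ on $T$ that has a section $Q_0$ with divisor $\sum k_l\xi_l$. Fix a Hermitian metric on $\mathcal L$, and a holomorphic trivialization of its pullback to $\mathbb C$.

By Riemann–Roch, $H_1=H^0(\mathcal L)$ and $H_2=H^0(\mathcal L^2)$ have dimensions $d$ and $2d$, and $\bar\partial$ is surjective on sections of $\mathcal L$. Put $p=16/15$, and fix a bounded complex-linear right inverse $\mathcal R:L^{2p}\to W^{1,2p}$ of $\bar\partial$. Define
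$$W_0=hQ_0^2,\qquad P_0=(f-\alpha z-\beta\bar z)Q_0,\qquad A_0=P_0+\beta\mathcal RQ_0.$$
Then $W_0\in H_2$ has divisor $\mathfrak D$. The section $P_0$ of $\mathcal L$ is smooth and does not vanish on $S$. Since $\bar\partial P_0=-\beta Q_0$, we have $A_0\in H_1$.

For $0\ne B\in H_1$, define a linear map on $\mathbb C^2\oplus H_1$ by
$$L_B(x,y,A)=B\,\partial P-P\,\partial B+xB^2,\qquad P=A-y\mathcal RB.$$
Put $g=P/B+xz+y\bar z$. Then $Bg$ is entire, and
$$L_B(x,y,A)=B^2g'=B(Bg)'-(Bg)B'.$$
So $L_B$ takes values in $H_2$, and $L_{Q_0}(\alpha,\beta,A_0)=W_0$. If $g$ is constant, its periods $x\omega_i+y\bar\omega_i$ vanish, so $x=y=0$. Therefore
$$\ker L_B=\mathbb C\,(0,0,B). \tag{14}$$

Choose a complement $H'$ of $\mathbb CQ_0$ in $H_1$. Let $\mathbf A$ be the affine space of all $\mathbf a=(x,y,A,B)$ with $A\in A_0+H'$ and $B\in Q_0+H'$. It has complex dimension $2d$. Put $\mathbf a_0=(\alpha,\beta,A_0,Q_0)$.

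The next lemma is an elliptic analogue of the classical finiteness of the Wronski map.

**Lemma 4.** *The holomorphic map $\mathcal W:\mathbf A\to H_2$ given by $\mathcal W(\mathbf a)=L_B(x,y,A)-W_0$ has an isolated zero at $\mathbf a_0$. Its local degree there is therefore positive.*

*Proof.* The map $L_B$ depends polynomially on $B$ and has constant rank $d+1$. Also $L_{cB}(c^{-2}x,c^{-2}y,c^{-1}A)=L_B(x,y,A)$ for $c\neq0$. Hence
$$\Sigma=\{[B]\in\mathbb PH_1:W_0\in\operatorname{im}L_B\}$$
is a projective algebraic set.

For $[B]\in\Sigma$, (14) shows that the equation $L_B(x,y,A)=W_0$ determines $y=y(B)$. By Cramer's rule, $y(B)$ is locally a rational function without poles. Thus $[B]\mapsto y(B)B^2$ is a well-defined regular map $\Sigma\to H_2$. Since $\Sigma$ is projective, this map takes only finitely many values.

Consequently every zero of $\mathcal W$ close to $\mathbf a_0$ satisfies $yB^2=\beta Q_0^2$. As $\beta\ne0$, this forces $B\in\mathbb CQ_0$, and hence $B=Q_0$. Then (14) gives $\mathbf a=\mathbf a_0$. ∎

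### 4.2 The system

Let $X$ be the space of traceless Hermitian matrix functions in $W^{2,p}(T)$ with mean zero. Note that $W^{2,p}\Subset W^{1,2p}\subset C^0$.

The unknown is $(s,\theta,\mathbf a)\in X\times\mathbb C\times\mathbf A$. It ranges over the closure of a small product of balls $\mathcal O$ centred at $o=(0,0,\mathbf a_0)$. The parameter is $\delta\in[0,\delta_0]$, and $\varepsilon$ will be determined afterwards. Put
$$b=b_0+\delta\,\bar\partial s,\qquad b_0=\begin{pmatrix}\theta&\delta\bar x\\-\delta y&-\theta\end{pmatrix},\qquad\hat b=\begin{pmatrix}b_{11}&\delta b_{12}\\-y+\bar\partial s_{21}&-b_{11}\end{pmatrix}.$$
Define sections $Q,P\in W^{1,2p}$ of $\mathcal L$ by
$$\binom QP=\binom BA+\mathcal R\,\hat b\binom QP.$$
At $\delta=0$ and at the point $o$, the operator $\mathcal R\hat b$ has square zero, and the solution is $(Q_0,P_0)$. So for small $\mathcal O$ and $\delta_0$ the solution is unique and depends continuously on the data, even when $s$ carries the $W^{1,2p}$ topology.

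For $\delta>0$, the vector $\Psi=(Q,\delta P)^t$ satisfies $\bar\partial\Psi=b\Psi$. In the notation of Lemma 2, $W=\delta\widehat W$, where
$$\widehat W=Q\,\partial P-P\,\partial Q+(x+\partial s_{21})Q^2-2\bar b_{11}PQ-\delta\bar b_{21}P^2.$$
This is an $L^{2p}$ section of $\mathcal L^2$, and it depends continuously on the data up to $\delta=0$. When $\delta$, $\theta$ and $s$ all vanish, it equals $L_B(x,y,A)$. Moreover,
$$F_b=\tfrac\delta2\Delta s+[b_0^*,b_0]+\delta K,\qquad K=[b_0^*,\bar\partial s]+[\partial s,b_0]+\delta[\partial s,\bar\partial s]. \tag{15}$$
The matrix $K$ is traceless and Hermitian, and integration by parts gives $\langle K\rangle=0$. Also
$$[b_0^*,b_0]_{22}=\delta^2(|x|^2-|y|^2),\qquad[b_0^*,b_0]_{21}=2\delta(x\theta+y\bar\theta). \tag{16}$$

For $\delta>0$ define, on $T$,
$$e^v=\frac{8\delta^2|W_0|^2}{|\Psi|^4},\qquad\mathcal N=\frac{2\Psi\Psi^*}{|\Psi|^2}-I,\qquad t=\mathcal N_{22},\qquad\nu=\frac{e^{2v}}{\langle e^{2v}\rangle}.$$
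Shrink $\mathcal O$, and then $\delta_0$, so that the following hold throughout $\overline{\mathcal O}$:

* $|x|<|y|$, and $\mathbf a_0$ is the only zero of $\mathcal W$.
* $|P|^2+|Q|^2$ is bounded above and below by positive constants.
* $\langle t\rangle\le-1/2$ for $0<\delta\le\delta_0$.

The last condition can be met because $|Q|$ is bounded below outside a set of small area.

It follows that $C^{-1}\delta^2|W_0|^2\le e^v\le C\delta^{-2}$, so $\nu\le C\delta^{-8}$. Since $\langle\nu\rangle=1$,
$$\|\nu\|_{L^p}\le C\delta^{-8(1-1/p)}=C\delta^{-1/2}.$$
Put $c_0=1/(2N)$ and
$$\ell=\frac{(c_0-\langle\nu t\rangle)_+}{|\langle t\rangle|},\qquad\tau=\frac{|y|^2-|x|^2}{\max\{c_0,\langle\nu t\rangle\}},\qquad\mu=-\delta^2\tau\,(\nu-\ell).$$
The number $\ell$ is a cut-off, which will turn out to vanish. Both $\ell$ and $\tau$ are bounded, $\tau>0$, and
$$\langle\mu t\rangle=\delta^2(|x|^2-|y|^2),\qquad\|\delta^{-1}\mu\mathcal N\|_{L^p}\le C\delta^{1/2}. \tag{17}$$
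So $\delta^{-1}\mu\mathcal N$ extends continuously by $0$ to $\delta=0$.

Let $\Pi$ be the $L^2$ projection onto $H_2$. Let $\Delta^{-1}g$ denote the mean-zero solution of $\Delta s=g-\langle g\rangle$. Our system is
$$\begin{aligned}s-2\Delta^{-1}(\delta^{-1}\mu\mathcal N-K)&=0,\\ x\theta+y\bar\theta-\tfrac12\langle\delta^{-1}\mu\mathcal N_{21}\rangle&=0,\\ \Pi\widehat W-W_0&=0.\end{aligned} \tag{18}$$

Consider a solution with $\delta>0$. Elliptic regularity shows that $s$ and $\Psi$ are smooth. (The quadratic term in $K$ is subcritical, because $\nabla s\in L^{2p}$ with $2p>2$.)

By (15) and the first equation, $F_b-\mu\mathcal N=[b_0^*,b_0]-\langle\mu\mathcal N\rangle$. This traceless Hermitian matrix vanishes by (16), (17) and the second equation. Hence $F_b\Psi=\mu\Psi$.

By Lemma 2, $\widehat W$ is holomorphic, so the third equation gives $\widehat W=W_0$. Lemma 2 then shows that $v$ solves (5) with
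$$\varepsilon^2=\frac{8\delta^2\tau}{\langle e^{2v}\rangle}>0,\qquad c=8\delta^2\tau\ell. \tag{19}$$

### 4.3 The degree

Identify $H_2$ complex-linearly with the vector space underlying $\mathbf A$. Apart from the leading $s$, all terms in (18) are continuous when $s$ carries the $W^{1,2p}$ topology. So (18) is a compact perturbation of the identity, jointly in $\delta\in[0,\delta_0]$.

At $\delta=0$, the second equation forces $\theta=0$, because $|x|<|y|$. Then $K=0$, so $s=0$, and then $\mathbf a=\mathbf a_0$. Thus $o$ is the only zero.

To compute the degree at $\delta=0$, deform the system with a parameter $r\in[0,1]$. In $K$ and $\widehat W$, replace $(s,\theta)$ by $(rs,r\theta)$. In the second equation, replace $(x,y)$ by $r(x,y)+(1-r)(\alpha,\beta)$. The same argument shows that $o$ remains the only zero. At $r=0$ the map is
$$(s,\theta,\mathbf a)\mapsto(s,\ \alpha\theta+\beta\bar\theta,\ \mathcal W(\mathbf a)).$$
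The middle factor has degree $-1$. By Lemma 4, the Leray–Schauder degree is nonzero.

By compactness, zeros of (18) tend to $o$ as $\delta\to0$. After decreasing $\delta_0$, there are therefore no zeros on $\partial\mathcal O$.

### 4.4 Proof of Theorem 1, part 1

Take any sequence of zeros of (18) with $0<\delta\to0$. Then $(Q,P)\to(Q_0,P_0)$ uniformly. Hence, locally uniformly off $S$,
$$v-\log(8\delta^2)-\log|h|^2\to0.$$
By (19), both $c$ and $\varepsilon^2\int e^{2v}$ are $O(\delta^2)$. Test (5) against a cut-off $\varphi$ that equals $1$ near $\xi_l$ and has small support. This gives
$$\int\varphi e^v\to4\pi n_l-\int\log|h|^2\,\Delta\varphi=4\pi n_l+4\pi(n_l+2)=8\pi k_l.$$
Thus $e^v\rightharpoonup8\pi\sum k_l\delta_{\xi_l}$, and in particular $\langle e^{2v}\rangle\to\infty$. Since $e^v\le C\delta^{-2}$,
$$\varepsilon^2\max e^v\le C/\langle e^{2v}\rangle\to0.$$

Let $U$ be the frame of Lemma 2, so that $U\sigma U^*=\mathcal N$ and $t(z_*)\to-1$. We have $\|b\|_{W^{1,p}}\to0$, so the trace inequality gives $\sup_\Gamma\int_\Gamma|b|\,|dz|\to0$. Hence (6) holds, and Proposition 3 gives
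$$\liminf\langle\nu t\rangle\ge1/N>c_0.$$

After decreasing $\delta_0$ once more, we therefore have $\ell=0$ at every zero with $0<\delta\le\delta_0$. At each such zero, $u=v+2\log\varepsilon$ solves (1).

The degree is nonzero and there are no zeros on $\partial\mathcal O$. So the Leray–Schauder continuation theorem [LS] gives a compact connected set of zeros that meets both $\delta=0$ and $\delta=\delta_0$. On this set, $\varepsilon$ is continuous once it is extended by $0$ at $\delta=0$, and it vanishes only there. Its range is thus an interval $[0,\varepsilon_0]$ with $\varepsilon_0>0$.

Choose one point of this set for each $\varepsilon\in(0,\varepsilon_0]$. By compactness, $\varepsilon\to0$ forces $\delta\to0$. The limits established above then prove part 1. ∎

## 5. Necessity

Let a sequence of solutions concentrate on $S$. Proposition 3(a), with $c=0$, gives $M_l=8\pi k_l$ and $N=2d$. So the function $\mathcal H$ in (2) exists. It has the zeros and poles required in (E), and
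$$\mathcal H(z+\omega_i)=q_i^2\,\mathcal H(z),\qquad|q_i|=1.$$
Define $\delta>0$ and $\eta>0$ by
$$8\delta^2=e^{\langle v\rangle},\qquad\eta=\varepsilon^2\int_Te^{2v}.$$
By Green's formula, $v-\log(8\delta^2)\to\log|\mathcal H|^2$ in $C^1_{\rm loc}$ away from $S$ and the vortices. Both $\delta$ and $\eta$ tend to $0$.

The *transport* of a form $\mathcal A$ along a path is the endpoint value of the solution of $dY=Y\mathcal A$ starting at $I$. We compute the transport around $\partial\Omega$ in two ways.

**From the boundary.** Let $\mathcal A'=\mathcal A[v,\mathcal H]$, and let $\Gamma$ be a fixed path avoiding $S$ and the vortices. On $\Gamma$, the diagonal of $\mathcal A'$ tends to $0$ and $\mathcal A'_{21}=\delta(\mathcal H+o(1))\,dz$. By Gronwall's inequality, the transport satisfies
$$Y_\Gamma\to I,\qquad(Y_\Gamma)_{21}=\delta\Big(\int_\Gamma\mathcal H\,dz+o(1)\Big). \tag{20}$$

Let $Y_i$ be the transport along $[z_*,z_*+\omega_i]$. Put $\gamma_i=\operatorname{diag}(q_i,\bar q_i)$ and $g_i=Y_i\gamma_i^{-1}$. By (4), translation by $\omega_i$ changes $\mathcal A'$ into $\gamma_i^{-1}\mathcal A'\gamma_i$. So the transport around $\partial\Omega$ is
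$$Z=g_1g_2g_1^{-1}g_2^{-1}. \tag{21}$$

**From the interior.** Choose an entire function $Q_0$ whose divisor is the lift of $\sum k_l\xi_l$, with $Q_0(z_*)=1$. Put $W_0=\mathcal HQ_0^2$. The form $\mathcal A=\mathcal A[v,W_0]$ is smooth on $\mathbb C$, and by (4) it is gauge equivalent to $\mathcal A'$ off $S$.

Let $U(z)$ be the transport of $\mathcal A$ along $[z_*,z]$, and put
$$\mathcal B=(U\mathcal A-dU)U^{-1},\qquad\mathcal N=U\sigma U^*.$$
The form $\mathcal B$ is gauge equivalent to $\mathcal A$. Both gauge transformations equal $I$ at $z_*$, so the transport of $\mathcal B$ around $\partial\Omega$ is again $Z$.

Since $\mathcal B$ vanishes on radial vectors, $\mathcal B\wedge\mathcal B=0$. By (3), $d\mathcal B=-\frac i4\varepsilon^2e^{2v}\mathcal N\,d\mathrm{Area}$. In polar coordinates $(r,\vartheta)$ about $z_*$, this means
$$\mathcal B=-\frac i4\Big(\int_0^r\varepsilon^2e^{2v}\mathcal N\,r'\,dr'\Big)d\vartheta.$$
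As $\Omega$ is convex, it follows that
$$\int_\Gamma|\mathcal B|\le C\eta\quad\text{for every segment }\Gamma\subset\Omega. \tag{22}$$
Thus $U$ satisfies (6).

Put $\mathcal M=\varepsilon^2\int_\Omega e^{2v}\mathcal N$, a traceless matrix of size $O(\eta)$. By (22), $Z=I+\oint_{\partial\Omega}\mathcal B+O(\eta^2)$. Stokes' theorem and Proposition 3(b) now give, for large $j$,
$$Z=I-\tfrac i4\mathcal M+O(\eta^2),\qquad\mathcal M_{22}\ge\frac\eta{2N}. \tag{23}$$

**The function $\mathcal H$ is elliptic.** By (21),
$$\operatorname{tr}\big((Z-I)g_2\big)=0,\qquad\operatorname{tr}\big(g_1^{-1}(Z-I)\big)=0.$$
Insert (23) and use $g_i\to\gamma_i^{-1}$. This gives $\mathcal M_{22}(q_i-\bar q_i)=o(\eta)$ for $i=1,2$. Hence each $q_i$ is real, and $q_i^2=1$. From now on we take $q_i=1$, so that $g_i=Y_i\to I$.

**The sign of $D$.** Let $\chi_i=\int_{z_*}^{z_*+\omega_i}\mathcal H\,dz$. By (20), $c_i:=(g_i)_{21}=\delta(\chi_i+o(1))$. Compare the $(1,1)$ entries in
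$$(Z-I)g_2g_1=g_1g_2-g_2g_1.$$
On the left the entry is $\frac i4\mathcal M_{22}+o(\eta)$. On the right it is $-2i\operatorname{Im}(\bar c_1c_2)$, because $g_i\in SU(2)$. Therefore
$$\mathcal M_{22}+o(\eta)=-8\delta^2\big(\operatorname{Im}(\bar\chi_1\chi_2)+o(1)\big).$$
Together with (23), this gives $\operatorname{Im}(\bar\chi_1\chi_2)\le0$ and $\eta=O(\delta^2)$.

**The residues vanish.** Let $\Gamma$ be a small fixed triangle around $\xi_l$. By (22), the transport of $\mathcal B$ around $\Gamma$ is $I+O(\eta)=I+O(\delta^2)$. The transport of $\mathcal A'$ is unitarily conjugate to it. Hence (20) gives $\oint_\Gamma\mathcal H\,dz=0$.

So (E) holds with $h=\mathcal H$, and $D\le0$. This completes the proof of Theorem 1. ∎

## 6. Applications

**Corollary 5 (every pattern occurs).** *On any flat torus, prescribe distinct points $\xi_1,\dots,\xi_m$ and multiplicities $n_1,\dots,n_m\ge0$. Then further vortices can be placed outside $S$ so that the conclusion of Theorem 1, part 1, holds.*

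*Proof.* The elliptic functions with the required poles and zero residues are exactly
$$h=c+\sum_l\sum_{i=0}^{n_l}c_{li}\,\wp^{(i)}(z-\xi_l),\qquad c_{l,n_l}\ne0.$$
By Legendre's relation, there is a constant $e_\Lambda$ such that $\int_z^{z+\omega}\wp=-e_\Lambda\omega-\pi\bar\omega/|T|$ for all $\omega\in\Lambda$. With $s=\sum_lc_{l0}$, we get $\alpha=c-e_\Lambda s$ and $\beta=-\pi s/|T|$. So $D<0$ exactly when
$$|c-e_\Lambda s|<\pi|s|/|T|.$$
Choose coefficients with $s\ne0$ and with $c$ in this disc. Place the further vortices at the zeros of $h$. ∎

**Corollary 6 (rectangles).** *Let $\omega_1>0$ and $\omega_2\in i\mathbb R_+$. Put multiplicities $2a_0,2a_1,2a_2,2a_3$ at $0,\frac{\omega_1}2,\frac{\omega_2}2,\frac{\omega_1+\omega_2}2$, where the $a_i\ge0$ are integers with $a_1+a_2+a_3=a_0+1$. Then solutions concentrating on $\{0\}$ exist if and only if $a_3$ is odd.*

*Proof.* Let $e_1,e_2,e_3$ be the values of $\wp$ at the three half-periods, in the order listed, so that $e_2<e_3<e_1$. The even function $h=\prod_{i=1}^3(\wp-e_i)^{a_i}$ satisfies (E).

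On $\frac{\omega_2}2+\mathbb R$ we have $\wp\in[e_2,e_3]$, so $\chi_1$ is real with sign $(-1)^{a_1+a_3}$. On $\frac{\omega_1}2+i\mathbb R$ we have $\wp\in[e_3,e_1]$, so $\chi_2/i$ is real with sign $(-1)^{a_1}$. Hence $D$ is nonzero with sign $(-1)^{a_3}$, and Theorem 1 applies. ∎

This sign was found in [DEFM, §5]. For $a_0>0$, existence was obtained there only on the square with $a_0=a_3=1$.

**Corollary 7 (unequal multiplicities and a degenerate case).** *Let $\varpi=e^{2\pi i/3}$, $\Lambda=\mathbb Z+\varpi\mathbb Z$ and $q=(1-\varpi)/3$. Put multiplicities $n_\pm\in\{0,3,6,\dots\}$ at $\pm q$, and multiplicity $n_++n_-+4$ at $0$. Then solutions concentrating on $\{q,-q\}$ exist for all small $\varepsilon$.*

*Proof.* Since $3q\in\Lambda$, Abel's theorem gives an elliptic function $h$ with the required divisor. The rotation $z\mapsto\varpi z$ fixes $0$ and $\pm q$ on $T$, and it multiplies $h\,dz$ by $\varpi^{n(0)+1}=\bar\varpi$. So both residues vanish and $\alpha=0$.

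If also $\beta=0$, a primitive of $h$ would be an elliptic function of degree $n_++n_-+2$. It would have a point of multiplicity $n_++n_-+5$, which is impossible. Hence $D<0$. ∎

For $n_\pm=0$, the pair $(q,-q)$ is a degenerate critical point of the multiple Green function [LW, Theorem 1.1 and §2]. So Theorem 1 does apply to configurations where non-degeneracy fails.

## References

[BM] H. Brezis, F. Merle, *Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions*, Comm. Partial Differential Equations 16 (1991).

[CL] W. Chen, C. Li, *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. 63 (1991).

[DEFM] M. del Pino, P. Esposito, P. Figueroa, M. Musso, *Nontopological condensates for the self-dual Chern–Simons–Higgs model*, Comm. Pure Appl. Math. 68 (2015); arXiv:1305.5863.

[EF] P. Esposito, P. Figueroa, *Singular mean field equations on compact Riemann surfaces*, arXiv:1210.6162.

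[LS] J. Leray, J. Schauder, *Topologie et équations fonctionnelles*, Ann. Sci. École Norm. Sup. 51 (1934).

[LW] C.-S. Lin, C.-L. Wang, *Geometric quantities arising from bubbling analysis of mean field equations*, arXiv:1609.07204.

[LY1] C.-S. Lin, S. Yan, *Existence of bubbling solutions for Chern–Simons model on a torus*, Arch. Ration. Mech. Anal. 207 (2013).

[LY2] C.-S. Lin, S. Yan, *On the mean field type bubbling solutions for Chern–Simons–Higgs equation*, Adv. Math. 338 (2018).

[LZ] Y. Lee, L. Zhang, *Non-simple blow-up for the Chern–Simons–Higgs equation on Riemannian surfaces*, arXiv:2609.20042.

[MS] D. McDuff, D. Salamon, *$J$-holomorphic Curves and Symplectic Topology*, AMS Colloquium Publications 52.

[PT] J. Prajapat, G. Tarantello, *On a class of elliptic problems in $\mathbb R^2$: symmetry and uniqueness results*, Proc. Roy. Soc. Edinburgh Sect. A 131 (2001).

[U] K. Uhlenbeck, *Connections with $L^p$ bounds on curvature*, Comm. Math. Phys. 83 (1982).
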